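\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Why pseudomonoids are naked, braided or symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theories of a unital multiplication are classified under a single axiom: the excision condition which Lurie uses to construct tensor products of modules. It is shown that a reduced operad satisfying this condition is equivalent to $E_1$ if its space of binary operations is disconnected, and to $E_2$ if that space is connected but not simply connected. No finiteness hypothesis is made, and no associator, commutator, pentagon or hexagon is assumed. It follows that naked, braided and symmetric pseudomonoids are the only such theories of pseudomonoids. The corresponding theories of monoidal bicategories are also classified, and the sylleptic theory is characterised among them.
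\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Three kinds of pseudomonoid.}
A pseudomonoid in a symmetric monoidal bicategory is usually taken to be naked, braided or symmetric. Verdon's coherence theorem~\cite{Verdon} determines the consequences of each list of axioms. The structural automorphisms of an $n$-fold product form the pure braid group in the braided theory, and are trivial in the other two.

A coherence theorem takes the axioms as given, so it cannot say why there should be just these three lists. There are many other consistent ones. One may require that the double commutator have order five, or that pure braids satisfy a nilpotency law, or one may replace the hexagons by the axioms of a coboundary category. The usual explanation is that the three standard theories come from the little discs operads $E_n$, but this presupposes Euclidean geometry. Here we show that a categorical property, which mentions neither discs nor braids, forces the three theories.

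\paragraph{Our approach to classification.}
By a theory we mean a reduced operad $\cO$ in spaces, that is, one with a unique nullary and a unique unary operation. Its algebras in a symmetric monoidal bicategory depend only on its $1$-type. Its algebra structures on a bicategory depend only on its $2$-type.

Every operation $\sigma$ has a space $\Ext(\sigma)$ of \emph{extensions}: operations with one further input, which return $\sigma$ when the unit is substituted there. The further input is the place where a module is inserted. We call $\cO$ \emph{excisive} if the extension space of a composite is obtained by gluing the extension spaces of its factors. This is the condition under which Lurie shows that modules over an $\cO$-algebra again form an $\cO$-monoidal category~\cite[Sections 3.3 and 3.4]{Lurie}. He calls such operads \emph{coherent}; we change the word to avoid confusion with coherence theorems. We say \emph{$m$-excisive} if the gluing property is required only on $m$-types. For $m=1$ it is a van Kampen property of fundamental groupoids.

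\paragraph{Our results.}
Let $1\le m\le\infty$, and let $\cO$ be a reduced $m$-excisive operad with a binary operation. We prove the following trichotomy (Theorem~\ref{thm:main}).
\begin{itemize}
\item If $\cO(2)$ is disconnected, then $\cO$ has the $m$-type of $E_1$.
\item If $\cO(2)$ is connected but not simply connected, then $\cO$ has the $m$-type of $E_2$.
\item Otherwise $\cO$ has the $1$-type of $E_\infty$.
\end{itemize}
The second case is the main one. Its hypothesis allows $\pi_1\cO(2)$ to be any nontrivial group, possibly nonabelian, torsion or infinitely generated. Its conclusion recovers all the braid groups, their cabling maps, and the vanishing of higher homotopy.

We also classify the $2$-types of $2$-excisive operads (Theorem~\ref{thm:bicat}). Here the simply connected case is a family. If the theory comes from a fully excisive operad with $\pi_2\cO(2)$ finitely generated, only the sylleptic and symmetric members of the family occur. Table~\ref{tbl:results} collects these statements. We do not classify simply connected excisive operads above the level of $2$-types.

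\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Space $S=\cO(2)$} & \textbf{Pseudomonoids} & \textbf{Monoidal bicategories} & \textbf{Operads}\\
 & ($m=1$) & ($m=2$) & ($m=\infty$)\\
\hline
Disconnected & Naked & Naked & $E_1$\\
Connected, $\pi_1\neq1$ & Braided & Braided & $E_2$\\
Simply connected & Symmetric & The family $\cK_S$ & Not classified here\\
\hline
\end{tabular}
\caption{Reduced $m$-excisive operads up to $m$-equivalence. The operad $\cK_S$ is defined in Example~\ref{ex:K}. It gives the sylleptic theory for $S=S^2$ with the antipodal involution, and the symmetric theory when $S$ is a point.}
\label{tbl:results}
\end{table}

\paragraph{Our techniques.}
The two bracketings of a triple product give two amalgam decompositions of the same group. Substitution of units shows that the edge group of each acts freely on the Bass--Serre tree of the other. From this we deduce that the extension space of a binary operation has the fundamental group and boundary classes of a pair of pants. Artin's description of braids as automorphisms of free groups then identifies the whole operad of fundamental groupoids. The same two trees, together with the full twist, eliminate the higher homotopy groups.

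\subsection{Related work}

\paragraph{Coherent operads.}
Lurie introduced the excision condition and verified it for the operads $E_n$~\cite[Definition 3.3.1.9, Theorem 5.1.1.1]{Lurie}. Our formulation by partial compositions follows To\"en's operads of configuration type~\cite{Toen}; see also~\cite{MannRobalo}. To\"en shows that such an operad acts on its own space of binary operations by cospans. Section~\ref{sec:braids} uses an elementary form of that action. These works derive consequences of the condition, whereas we determine the operads which satisfy it.

\paragraph{Recognition principles.}
Fiedorowicz's criterion for an operad to be $E_2$ asks for compatible free actions of the braid groups on contractible covering spaces; see~\cite[Chapter 5]{Fresse}. The braid groups are thus part of its hypothesis, while for us they are part of the conclusion. Fresse and Willwacher~\cite{FW} prove rigidity results for $E_n$ with $n\geq3$, which are rational and start from the homology operad.

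\paragraph{Monoidal bicategories.}
Gurski~\cite{Gurski} related braided monoidal bicategories to $E_2$. Stenzel~\cite{Stenzel} identifies monoidal, braided, sylleptic and symmetric monoidal bicategories with algebras for the corresponding little discs operads. We use these identifications only to name the entries of Table~\ref{tbl:results}.

\paragraph{Groups acting on trees.}
The principle that two mutually hyperbolic cyclic splittings come from a surface is due to Rips and Sela~\cite{RipsSela}, and it suggested Section~\ref{sec:pants}. We do not use their theorem, since our groups are not known to be finitely generated and our edge groups are not known to be cyclic.

\subsection{Outline of the paper}

Section~\ref{sec:background} defines excision and recalls the group theory we need. Section~\ref{sec:classification} states the theorems, settles the naked case and proves a homological lemma. Section~\ref{sec:braided} treats the braided case, and Section~\ref{sec:simply} the simply connected case.

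\section{Background}\label{sec:background}

\subsection{Reduced operads}

Spaces are Kan complexes, although we use topological language. Paths are composed from left to right, and $\pi_{\le1}$ denotes the fundamental groupoid. Operads are symmetric and indexed by finite sets.

\begin{definition}
An operad $\cO$ is \emph{reduced} if $\cO(I)$ is a point whenever $|I|\le1$. For $J\subseteq I$, substituting the nullary operation in all inputs outside $J$ gives a \emph{restriction} $r_J:\cO(I)\to\cO(J)$. We write $\sigma\setminus i$ for $r_{I\setminus i}(\sigma)$.
\end{definition}

\begin{definition}
A map of spaces is an \emph{$m$-equivalence} if it is bijective on $\pi_0$ and on $\pi_k$ for $1\le k\le m$, at all base points. Two operads are \emph{$m$-equivalent} if they are joined by a zigzag of operad maps which are $m$-equivalences in every arity.
\end{definition}

For $E_n$ we use a reduced model, such as the Fulton--MacPherson operad. For $E_\infty$ we use the terminal operad.

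Throughout, $S=\cO(\{1,2\})$, and $\nu\mapsto\bar\nu$ is the involution exchanging the two inputs. We write $\nu(\sigma,\tau)$ for the result of substituting $\sigma$ and $\tau$ in $\nu\in S$. A label such as $i$ or $\bullet$ also denotes the unary operation with that input. We identify $\cO(\{i,\bullet\})$ with $S$ by $\nu(i,\bullet)\leftrightarrow\nu$.

\subsection{Extension spaces and excision}

\begin{definition}
For $\sigma\in\cO(I)$, the \emph{extension space} $\Ext(\sigma)$ is the homotopy fibre over $\sigma$ of $r_I:\cO(I\sqcup\{\bullet\})\to\cO(I)$. It has \emph{boundary maps} and \emph{coordinates}
\begin{align*}
\iota_i&:S\to\Ext(\sigma), & \iota_i(\nu)&=\sigma\circ_i\nu(i,\bullet) &&(i\in I),\\
\iota_\infty&:S\to\Ext(\sigma), & \iota_\infty(\nu)&=\nu(\sigma,\bullet),\\
p_i&:\Ext(\sigma)\to S, & p_i&=r_{\{i,\bullet\}} &&(i\in I).
\end{align*}
\end{definition}

The unary operation has extension space $S$, and the nullary operation has extension space a point. The operad axioms give
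\begin{equation}\label{eq:coords}
p_i\iota_i=\id,\qquad p_i\iota_\infty=\id,\qquad p_j\iota_i\text{ is constant for distinct }i,j\in I.
\end{equation}
A path from $\sigma$ to $\sigma'$ induces a homotopy equivalence $\Ext(\sigma)\to\Ext(\sigma')$, called \emph{transport}. It commutes with the coordinates, and commutes up to homotopy with the boundary maps.

\begin{definition}[Excision]
A reduced operad is \emph{$m$-excisive} if, for all $\sigma\in\cO(I)$, $i\in I$ and $\tau\in\cO(J)$, the commutative square
\begin{equation}\label{eq:excision}
\begin{CD}
S @>{\iota_\infty}>> \Ext(\tau)\\
@V{\iota_i}VV @VV{\sigma\circ_i-}V\\
\Ext(\sigma) @>{-\circ_i\tau}>> \Ext(\sigma\circ_i\tau)
\end{CD}
\end{equation}
induces an $m$-equivalence from the homotopy pushout to $\Ext(\sigma\circ_i\tau)$.
\end{definition}

As in Lurie's definition, $J$ may be empty. In that case the condition says that $\Ext(\sigma\setminus i)$ has the $m$-type of the mapping cone of $\iota_i$. We call this special case \emph{capping}.

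\begin{example}\label{ex:En}
The operads $E_n$ are $\infty$-excisive~\cite[Theorem 5.1.1.1]{Lurie}. Up to homotopy, $\Ext(\sigma)$ is a disc with the little discs of $\sigma$ removed, and~\eqref{eq:excision} glues one such space into a hole of another. The terminal operad is also $\infty$-excisive.
\end{example}

\begin{example}\label{ex:K}
Let $S$ be any space with an involution. Let $\cK_S(I)$ be the space of families $(s_{ij})_{i\ne j}$ in $S$ with $s_{ji}=\bar s_{ij}$. In a composite $\sigma\circ_i\tau$, pairs of inputs of $\tau$ take their label from $\tau$. All other pairs take it from $\sigma$, each input of $\tau$ being read as $i$. This defines a reduced operad. For any reduced $\cO$, restriction to pairs is an operad map $\cO\to\cK_{\cO(2)}$.
\end{example}

\subsection{Results on free groups}

All actions on trees are without inversions. We write $F_I$ for the free group on symbols $x_i$, $i\in I$.

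\begin{theorem}[{Bass--Serre~\cite[Chapter I]{Serre}}]\label{thm:BS}
An amalgam $A*_CB$ acts on a tree whose vertex stabilisers are the conjugates of $A$ and $B$, and whose edge stabilisers are the conjugates of $C$. A group acting on a tree with trivial edge stabilisers is the free product of a free group and of one vertex stabiliser from each orbit of vertices. In particular, a group acting freely on a tree is free.
\end{theorem}

\begin{theorem}[{Nielsen; see~\cite{OZ}}]\label{thm:nielsen}
If two elements of a free group of rank two each belong to some basis, and have the same image in the abelianisation, then they are conjugate.
\end{theorem}

\begin{theorem}[{Artin~\cite{Artin}}]\label{thm:artin}
Let $I$ be a finite ordered set. The automorphisms of $F_I$ which send each $x_i$ to a conjugate of itself, and fix the ordered product of the $x_i$, form the pure braid group on $I$. Killing $x_k$ induces the surjection which forgets strand $k$; let $U$ be its kernel. For $\varphi\in U$ write $\varphi(x_k)=gx_kg^{-1}$, and let $\lambda(\varphi)$ be the image of $g$ in $F_{I\setminus k}$. Then $\lambda:U\to F_{I\setminus k}$ is a bijection.
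\end{theorem}

The last assertion is the usual identification of $U$ with the group of loops that strand $k$ can trace in the complement of the other strands.

\begin{lemma}\label{lem:magnus}
Let $K$ be a free group with augmentation ideal $\mathfrak a$, and let $L$ be an abelian group. Then $\bigcap_n\mathfrak a^n(\Z[K]\otimes L)=0$.
\end{lemma}
\begin{proof}
The Magnus expansion $x\mapsto1+X$ sends $\Z[K]\otimes L$ to noncommutative power series with coefficients in $L$, and it kills the intersection. It is classically injective for $L=\Z$ and $L=\F_p$; see~\cite{Fox,Passi}. Its source and target are exact functors of $L$, so it is injective for finitely generated $L$. Every element of $\Z[K]\otimes L$ has its coefficients in a finitely generated subgroup, so it is injective for all $L$.
\end{proof}

\section{Classification of excisive theories}\label{sec:classification}

\subsection{Theorem statement}

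If $S$ is empty then so is every $\cO(I)$ with $|I|\ge2$, and $\cO$ is the theory of pointed objects. We exclude this case.

\begin{theorem}\label{thm:main}
Let $1\le m\le\infty$, and let $\cO$ be a reduced $m$-excisive operad with $S=\cO(2)$ nonempty.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S$ is disconnected, then $\cO$ is $m$-equivalent to $E_1$.
\item If $S$ is connected and $\pi_1S\ne1$, then $\cO$ is $m$-equivalent to $E_2$.
\item If $S$ is simply connected, then $\cO$ is $1$-equivalent to $E_\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pseudo}
Up to equivalence, exactly three reduced operads in groupoids have a binary operation and a $1$-excisive nerve. They are $\pi_{\le1}E_1$, $\pi_{\le1}E_2$ and $\pi_{\le1}E_\infty$, the theories of naked, braided and symmetric pseudomonoids.
\end{corollary}
\begin{proof}
Apply $\pi_{\le1}$ to the zigzags of Theorem~\ref{thm:main} with $m=1$. Conversely, the spaces of $E_1$, $E_2$ and $E_\infty$ are $1$-types, so Example~\ref{ex:En} applies to these three nerves.
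\end{proof}

In particular, excision fails for every quotient of the braided theory strictly between the braided and the symmetric one.

\begin{theorem}\label{thm:bicat}
Let $\cO$ be a reduced $2$-excisive operad with $S=\cO(2)$ simply connected.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\cO\to\cK_S$ is a $2$-equivalence. Conversely, $\cK_S$ is $2$-excisive for every simply connected space $S$ with an involution.
\item If $\cO$ is $\infty$-excisive and $\pi_2S$ is finitely generated, then $\cO$ is $2$-equivalent to $E_3$ or to $E_\infty$.
\end{enumerate}
\end{theorem}

Thus the fully excisive operads with a binary operation and finitely generated $\pi_2S$ give exactly four kinds of monoidal bicategory: naked, braided, sylleptic and symmetric.

For the rest of the paper we fix $\mu\in S$ and put $P=\Ext(\mu)$. On $P$, the map $p_1\iota_2$ is constant at $\mu$, and $p_2\iota_1$ is constant at $\bar\mu$. Unless stated otherwise, $\cO$ is as in Theorem~\ref{thm:main}.

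\subsection{Components and the naked case}

\begin{lemma}\label{lem:components}
Every component of $P$ meets the image of $\iota_1$ or of $\iota_2$. Every component of $S$ contains $\mu$ or $\bar\mu$. If $S$ is connected, so are all the spaces $\Ext(\sigma)$ and $\cO(I)$.
\end{lemma}
\begin{proof}
By capping, $p_2:\pi_0P\to\pi_0S$ collapses the image of $\iota_1$ to a point and makes no other identification. It has the section $\iota_2$, which gives the first claim.

Let $\nu\in S$. If $\iota_\infty(\nu)$ lies in a component meeting the image of $\iota_1$, then applying $p_2$ gives $[\nu]=[\bar\mu]$. Otherwise its component meets the image of $\iota_2$, and applying $p_1$ gives $[\nu]=[\mu]$.

If $S$ is connected, capping gives $\pi_0\Ext(\sigma)\cong\pi_0\Ext(\sigma\setminus i)$. The last claim follows by induction on the arity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
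By Lemma~\ref{lem:components}, $S=S_+\sqcup S_-$, where $S_+\ni\mu$ and $S_-\ni\bar\mu$ are connected and are exchanged by the involution. By capping, $P$ has three components. They are distinguished by the signs of $(p_1,p_2)$, and we denote them by $P_{--}$, $P_{+-}$ and $P_{++}$.

The component of the mapping cone of $\iota_1$ lying over $S_-$ is a wedge of mapping cones
\[
Q=(P_{--}\cup CS_-)\vee(P_{+-}\cup CS_+),
\]
and $p_2:Q\to S_-$ is an $m$-equivalence. Its sections $\iota_\infty$ and $\iota_2$ are therefore $m$-equivalences. The first lands in the first summand, and the second in the second.

Let $e:Q\to Q$ collapse the second summand. Then $e\iota_\infty=\iota_\infty$, while $e\iota_2$ is constant. So $e$ is both bijective and trivial on $\pi_k$ for $1\le k\le m$. Hence $Q$, $S_-$ and $S_+$ are $m$-connected.

For general $\sigma$, the map $\iota_i$ sends $S_+$ and $S_-$ to distinct components, by~\eqref{eq:coords}. On $m$-types, capping replaces these two components by their wedge, of which each is a retract. By induction, if $\sigma$ has $n$ inputs then $\Ext(\sigma)$ has $n+1$ components, all $m$-connected. It follows that $\cO(n)$ has $n!$ components, all $m$-connected. Thus $\cO\to\pi_0\cO$ is an $m$-equivalence.

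Finally, restriction to pairs maps $\pi_0\cO$ to the operad $\cK_{\{+,-\}}$ of tournaments. The iterated products of $\mu$ map onto the $n!$ linear orders. By counting, $\pi_0\cO$ is isomorphic to the operad of linear orders, which is equivalent to $E_1$.
\end{proof}

\subsection{A three-term relation}

The next lemma is an abstract form of Arnold's relation in the cohomology of configuration spaces~\cite{Arnold}. It does not assume excision.

\begin{lemma}\label{lem:threeterm}
Let $\cO$ be a reduced operad with $S$ connected. Take homology with coefficients in a field, and put $V=\widetilde H_*(S)$. Suppose that $(p_1,p_2):\widetilde H_*(P)\to V\oplus V$ is an isomorphism. Then $\dim V\le1$. If $V$ is nonzero in degree $d$, the involution acts on it by $(-1)^{d+1}$.
\end{lemma}
\begin{proof}
Let $Y=\cO(\{1,2,\bullet\})$, and for $i=1,2$ let $q_i=(r_{12},r_{i\bullet}):Y\to S\times S$. These are maps over $S$. The homotopy pushout of $q_1$ and $q_2$ therefore maps to $S$, and its homotopy fibre is the homotopy pushout of $S\leftarrow P\rightarrow S$. This fibre is acyclic by hypothesis, so the pushout has the homology of $S$. Since $H_*(S\times S)\to H_*(S)$ is onto, the Mayer--Vietoris sequence shows that $q_1$ and $q_2$ are jointly injective on $H_*(Y)$.

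Consider the following three maps $S\times S\to Y$ and their restrictions.
\[
\begin{array}{l|ccc}
 & r_{12} & r_{1\bullet} & r_{2\bullet}\\ \hline
t_\infty(\nu,\nu')=\nu'(\nu(1,2),\bullet) & \nu & \nu' & \nu'\\
t_1(\nu,\nu')=\nu(\nu'(1,\bullet),2) & \nu & \nu' & \bar\nu\\
t_2(\nu,\nu')=\nu(1,\nu'(2,\bullet)) & \nu & \nu & \nu'
\end{array}
\]
Let $g,h\in V$ be homogeneous. A map which factors through either projection of $S\times S$ kills $g\otimes h$. Applying $q_1$ and $q_2$, we therefore find
\[
t_\infty(g\otimes h)=t_1(g\otimes h)+t_2(g\otimes h).
\]
Now apply $(r_{1\bullet},r_{2\bullet})$ to obtain
\[
0=(-1)^{|g||h|}\,h\otimes\bar g+g\otimes h.
\]
Hence any two nonzero homogeneous elements are proportional. Taking $g=h$ gives the sign.
\end{proof}

\section{Proof of the braided case}\label{sec:braided}

In this section $S$ is connected and $G=\pi_1(S,\mu)$ is nontrivial. All extension spaces are connected by Lemma~\ref{lem:components}. The map $r_I:\cO(I\sqcup\{\bullet\})\to\cO(I)$ has the section $\sigma\mapsto\mu(\sigma,\bullet)$, so for every $k\geq 1$ there is a short exact sequence
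\begin{equation}\label{eq:ses}
1\to\pi_k\Ext(\sigma)\to\pi_k\cO(I\sqcup\{\bullet\})\to\pi_k\cO(I)\to1.
\end{equation}
Let $\Pi(\sigma)$ be the fundamental group of $\Ext(\sigma)$ at $\mu(\sigma,\bullet)$. If $I\ne\emptyset$, the boundary maps are injective on $\pi_1$ by~\eqref{eq:coords}. They give \emph{boundary subgroups} $G_i,G_\infty\le\Pi(\sigma)$ isomorphic to $G$, the $G_i$ being defined up to conjugacy. Excision and van Kampen's theorem give
\begin{equation}\label{eq:vk}
\Pi(\sigma\circ_i\tau)=\Pi(\sigma)*_G\Pi(\tau)\quad(\tau\text{ not nullary}),\qquad
\Pi(\sigma\setminus i)=\Pi(\sigma)/\nc{G_i}.
\end{equation}

\subsection{Finding the pair of pants}\label{sec:pants}

Let $\Lambda=\Pi(\mu(\mu(1,2),3))$. By~\eqref{eq:vk}, $\Lambda=A*_CB$, where $A$ comes from the inner product, $B$ comes from the outer product, and $C\cong G$. Since $\cO(3)$ is connected, transport from $\mu(1,\mu(2,3))$ along any path gives a second decomposition $\Lambda=A'*_{C'}B'$, again with $A'$ inner and $B'$ outer. Let $T$ and $T'$ be the two Bass--Serre trees.

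Both $A$ and $B$ are copies of $\Pi(\mu)$. The boundary subgroups $(G_1,G_2,G_\infty)$ of $\Pi(\mu)$ correspond to $(G_1,G_2,C)$ in $A$, and to $(C,G_3,G_\infty)$ in $B$. There is a similar description for $A'$ and $B'$. In particular, each of the four boundary subgroups of $\Lambda$ fixes a vertex in each tree.

\begin{lemma}\label{lem:free}
The group $C$ acts freely on $T'$, and $C'$ acts freely on $T$. Consequently $G$ is free, and both $A$ and $B$ act on $T'$ with trivial edge stabilisers and without a global fixed vertex.
\end{lemma}
\begin{proof}
Define the \emph{support} of $g\in\Lambda$ to be the set of $i\in\{1,2,3\}$ with $p_i(g)\ne1$. It is invariant under conjugation.

On the space carrying $A$ the coordinate $p_3$ is constant, and on the space carrying $B$ we have $p_1=p_2$. So an element fixing a vertex of $T$ cannot have support $\{2,3\}$. Similarly, $p_1$ is constant for $A'$ and $p_2=p_3$ for $B'$. So an element fixing a vertex of $T'$ cannot have support $\{1,2\}$.

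The subgroup $C$ is carried by $\nu\mapsto\mu(\nu(\mu(1,2),\bullet),3)$. On this map $p_1$ and $p_2$ are the identity and $p_3$ is constant. Thus every nontrivial element of $C$ has support $\{1,2\}$. Likewise every nontrivial element of $C'$ has support $\{2,3\}$. This proves the first sentence, and $G\cong C$ is free by Theorem~\ref{thm:BS}.

The groups $A$ and $B$ fix vertices of $T$, so they meet every conjugate of $C'$ trivially. They contain $C\ne1$, so they fix no vertex of $T'$.
\end{proof}

\begin{lemma}\label{lem:factors}
For suitable conjugates, $\Pi(\mu)=G_1*G_2$. The subgroup $G_\infty$ is also a free factor of $\Pi(\mu)$. Every nontrivial stabiliser in $A$ of a vertex of $T'$ is conjugate in $A$ to $G_1$ or $G_2$.
\end{lemma}
\begin{proof}
Let $H$ be $A$ or $B$. Its action on $T'$ gives a decomposition $H=F*(\ast_wH_w)$, with $F$ free and the $H_w$ vertex stabilisers.

Suppose that $D\le H_u$ and $D'\le H_v$ are subgroups such that $D'\to H/\nc{D}$ is an isomorphism. We have
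\[
H/\nc D=F*(H_u/\nc D)*(\ast_{w\ne u}H_w),
\]
and this group equals the image of $D'$. Hence all its displayed factors are trivial except the one indexed by $v$. If $u=v$ then $H=H_u$ fixes a vertex, contrary to Lemma~\ref{lem:free}. So $u\ne v$ and $H=H_u*H_v$. Since $H_v$ injects into the quotient, $H_v=D'$.

By capping and~\eqref{eq:coords}, the isomorphism hypothesis holds in $\Pi(\mu)$ for each of
\[
(D,D')=(G_1,G_2),\quad(G_2,G_1),\quad(G_2,G_\infty),
\]
and for any conjugates of these subgroups. In the copy $A$ of $\Pi(\mu)$, the subgroups $G_1$ and $G_2$ fix vertices of $T'$, so the first two pairs give the first and last claims. In the copy $B$, the subgroups $G_2$ and $G_\infty$ of $\Pi(\mu)$ fix vertices of $T'$, so the third pair gives the second claim.
\end{proof}

\begin{proposition}\label{prop:pants}
The group $G$ is infinite cyclic. If $t$ is a generator, then $\Pi(\mu)$ has a free basis $x_1,x_2$, with $x_i$ in the conjugacy class of $\iota_i(t)$, such that $x_1x_2=\iota_\infty(t)$.
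\end{proposition}
\begin{proof}
The nerve of $\pi_{\le1}\cO$ is a reduced operad. By~\eqref{eq:ses} its spaces $S$ and $P$ are $K(G,1)$ and $K(G_1*G_2,1)$. It therefore satisfies the hypothesis of Lemma~\ref{lem:threeterm}, and $\dim H_1(G;\mathbb Q)\le1$. As $G$ is free and nontrivial, $G\cong\Z$.

Lemma~\ref{lem:factors} now gives a basis $x_1,x_2$ in the required conjugacy classes, and shows that $z=\iota_\infty(t)$ belongs to some basis. By~\eqref{eq:coords}, $(p_1,p_2)$ is the abelianisation map, and it takes the same value on $z$ and on $x_1x_2$. These elements are conjugate by Theorem~\ref{thm:nielsen}. Conjugating the basis makes them equal.
\end{proof}

\subsection{Recovering the braids}\label{sec:braids}

We next describe $\pi_{\le1}\cO$ in terms which do not involve $\cO$. Paths in this subsection are taken up to homotopy. By~\eqref{eq:ses} we regard $\Pi(\sigma)$ as a subgroup of $\pi_1\cO(I\sqcup\{\bullet\})$.

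\begin{definition}
A \emph{tether} for $\sigma\in\cO(I)$ at $i\in I$ is a path $\ell$ in $\cO(I\sqcup\{\bullet\})$ from $\iota_\infty(\mu)$ to $\iota_i(\mu)$ such that the loops $r_I(\ell)$ and $p_i(\ell)$ are trivial. It determines the element $x(\ell)=\ell\cdot\iota_i(t)\cdot\ell^{-1}$ of $\Pi(\sigma)$.
\end{definition}

Tethers exist, because $\Ext(\sigma)$ is connected and $p_i(\ell)$ can be corrected by a power of $\iota_i(t)$. The tethers at $i$ form a torsor under $\ker p_i\le\Pi(\sigma)$, acting by $\ell\mapsto g\ell$. The same correction shows that every element of the conjugacy class of $\iota_i(t)$ has the form $x(\ell)$.

Suppose that $\sigma$ and $\tau\in\cO(J)$ carry a tether at each input. Give $\sigma\circ_i\tau$ the tethers
\begin{equation}\label{eq:tethers}
\ell_k\circ_i\tau\quad(k\in I\setminus i),\qquad(\ell_i\circ_i\tau)\cdot(\sigma\circ_i\ell_j)\quad(j\in J).
\end{equation}
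This rule is equivariant. It is associative because composition in $\cO$ and concatenation of paths are associative. The unary operation has only the constant tether, which is a unit for the rule. So tethered operations form a reduced operad in sets.

Tether $\mu$ so as to obtain the basis of Proposition~\ref{prop:pants}. The free reduced operad on one binary operation consists of the bracketed words in which each letter occurs once; substituting the empty word deletes a letter. Every such word $w$ on $I$ now determines a tethered operation, also written $w$, compatibly with substitution.

Induction using~\eqref{eq:vk} shows that the elements $x_i=x(\ell_i)$ identify $\Pi(w)$ with $F_I$. Under this identification, $p_i$ is the exponent sum of $x_i$, and $\iota_\infty(t)$ is the product $z_w$ of the generators in the order in which they occur in $w$. For a word $v$ on $J$, the map $\Pi(w)\to\Pi(w\circ_iv)$ is
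\[
\theta_v:\quad x_i\mapsto z_v,\qquad x_k\mapsto x_k\quad(k\ne i).
\]
The map $\Pi(v)\to\Pi(w\circ_iv)$, based using $\ell_i$, is the inclusion of $F_J$.

Let $\gamma:w\to w'$ be a path in $\cO(I)$. Conjugation by $\mu(\gamma,\bullet)$ gives an isomorphism $\Pi(w)\to\Pi(w')$, that is, an automorphism $\varphi_\gamma$ of $F_I$. It sends $z_w$ to $z_{w'}$. Tethers are transported by
\begin{equation}\label{eq:transport}
\gamma_*\ell_i=\mu(\gamma,\bullet)^{-1}\cdot\ell_i\cdot(\gamma\circ_i\mu(i,\bullet)).
\end{equation}
If $\ell_i'$ is the tether of $w'$, then $\gamma_*\ell_i=g_i\ell'_i$ for a unique $g_i\in\ker p_i$, and $\varphi_\gamma(x_i)=g_ix_ig_i^{-1}$. The centraliser of $x_i$ is $\langle x_i\rangle$, so $g_i$ is determined by $\varphi_\gamma$.

\begin{definition}
The groupoid $\cA(I)$ has the bracketed words on $I$ as objects. A morphism $w\to w'$ is an automorphism of $F_I$ which sends each $x_i$ to a conjugate of itself and sends $z_w$ to $z_{w'}$.
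\end{definition}

Let $\cO_\mu(I)$ be the groupoid with the same objects whose morphisms are the paths in $\cO(I)$ between the corresponding operations. These groupoids form an operad, and $\cO_\mu\to\pi_{\le1}\cO$ is an equivalence in each arity because $\cO(I)$ is connected. We have constructed functors $\varphi:\cO_\mu(I)\to\cA(I)$ which commute with relabelling.

\begin{lemma}\label{lem:cabling}
Let $\gamma:w\to w'$ and $\eta:v\to v'$ be paths in $\cO(I)$ and $\cO(J)$, with associated elements $g_k$ and $h_j$. The elements associated to $\gamma\circ_i\eta$ are
\[
\theta_{v'}(g_k)\quad(k\in I\setminus i),\qquad\theta_{v'}(g_i)\,h_j\quad(j\in J).
\]
In particular, $\varphi_{\gamma\circ_i\eta}$ is obtained from $\varphi_\gamma$ and $\varphi_\eta$ by a formula independent of $\cO$.
\end{lemma}
\begin{proof}
Transport commutes with~\eqref{eq:tethers}. For $k\in I\setminus i$ this follows from functoriality of $\circ_i$. For $j\in J$ it follows in the same way, after inserting the path $\gamma\circ_i\mu(\eta,\bullet)$ and its inverse between the two factors. Now substitute $\gamma_*\ell_k=g_k\ell_k'$ and $\eta_*\ell_j=h_j\ell'_j$ in~\eqref{eq:tethers}.
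\end{proof}

\begin{lemma}\label{lem:iso}
Each functor $\varphi:\cO_\mu(I)\to\cA(I)$ is an isomorphism.
\end{lemma}
\begin{proof}
The source is connected and $\varphi$ is the identity on objects, so it suffices to treat the automorphism group of one word. We use induction on the arity, the cases of at most one letter being trivial.

Let $u$ be a word on $I$, and let $w=\mu(u,k)$ for a new letter $k$. By~\eqref{eq:ses}, with $k$ in place of $\bullet$, and by Theorem~\ref{thm:artin}, the following diagram has exact rows.
\[
\begin{CD}
1@>>>\Pi(u)@>>>\pi_1(\cO(I\sqcup\{k\}),w)@>>>\pi_1(\cO(I),u)@>>>1\\
@. @VVV @VV{\varphi}V @VV{\varphi}V @.\\
1@>>>U@>>>\mathrm{Aut}_{\cA}(w)@>>>\mathrm{Aut}_{\cA}(u)@>>>1
\end{CD}
\]
It commutes by the case $J=\emptyset$ of Lemma~\ref{lem:cabling}. The right vertical map is bijective by induction.

Let $\gamma\in\Pi(u)$, viewed as a loop at $w$, and forget the input $k$ in the equation
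\[
g_k\ell_k=\mu(\gamma,\bullet)^{-1}\cdot\ell_k\cdot(\gamma\circ_k\mu(k,\bullet)).
\]
The tether $\ell_k$ becomes an element $a\in\Pi(u)$ independent of $\gamma$, and $g_k$ becomes $\lambda(\varphi_\gamma)$. The first factor on the right becomes trivial, since $r_I(\gamma)$ is trivial. The last becomes $\gamma$, with $k$ renamed $\bullet$. Hence
\[
\lambda(\varphi_\gamma)=a\gamma a^{-1}.
\]
Since $\lambda$ is bijective, so is the left vertical map. The middle one is then bijective too.
\end{proof}

\begin{proposition}\label{prop:onetype}
The operad $\pi_{\le1}\cO$ is equivalent to $\pi_{\le1}E_2$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:cabling} and~\ref{lem:iso}, the isomorphism class of the operad $\cO_\mu$ does not depend on $\cO$. The operad $E_2$ satisfies the hypotheses of this section, by Example~\ref{ex:En}. We obtain equivalences
\[
\pi_{\le1}\cO\leftarrow\cO_\mu\cong(E_2)_\mu\rightarrow\pi_{\le1}E_2.\qedhere
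\]
\end{proof}

\subsection{Removing the higher homotopy}

\begin{proposition}\label{prop:higher}
For every operation $\sigma$ and every integer $k$ with $2\le k\le m$, we have $\pi_k\Ext(\sigma)=0$.
\end{proposition}
\begin{proof}
We use induction on $k$. By the inductive hypothesis, all extension spaces have $(k-1)$-connected universal covers, so their $\pi_k$ is the group $H_k$ of the universal cover. Put
\[
M=\pi_kS,\qquad N=\pi_kP,\qquad H=\pi_k\Ext(\mu(\mu(1,2),3)).
\]
For $\tau$ not nullary, the universal cover of the homotopy pushout in~\eqref{eq:excision} is a tree of universal covers of the pieces, indexed by the Bass--Serre tree. Since $k\le m$, Mayer--Vietoris gives an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:MV}
\bigoplus_{e}M\longrightarrow\bigoplus_{v}N\longrightarrow H\longrightarrow0,
\end{equation}
where $e$ and $v$ range over the edges and vertices of $T'$. There is a similar sequence for $T$. Write $M_e$ and $N_v$ for the images in $H$ of the summands in~\eqref{eq:MV}.

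\emph{Step 1: the full twist.} Rotation through $2\pi$ is a natural automorphism of the identity of each groupoid $\pi_{\le1}E_2(I)$. By Proposition~\ref{prop:onetype} it gives such an automorphism $\delta$ for $\cO$. It satisfies $\delta\circ_i\delta=\delta$, and in arity two it generates $G$.

By~\eqref{eq:ses}, $\delta$ acts on each $\pi_k\Ext(\sigma)$. Naturality shows that this action is $\Pi(\sigma)$-linear and commutes with transport. The equation $\delta\circ_i\delta=\delta$ shows that it commutes with the maps in~\eqref{eq:excision}. Thus $\delta$ preserves every subgroup $N_v\le H$. Moreover, on the copy $M_C$ of $M$ coming from the edge of $T$ stabilised by $C$, it acts as a generator $c$ of $C$.

\emph{Step 2: $M=0$.} For a subtree $X\subseteq T'$, let $H(X)=\sum_{v\in X}N_v$. Let $a\in M_C$, and choose a finite subtree $X$ with $a\in H(X)$. Then $c^ja=\delta^ja\in H(X)$, so
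\[
a\in H(X)\cap H(c^{-j}X)\qquad\text{for all }j\ge0.
\]
By Lemma~\ref{lem:free}, $c$ acts freely on $T'$. For large $j$ the two subtrees are therefore disjoint, and are separated by an edge $e$.

By~\eqref{eq:MV}, the two expressions for $a$ differ by the boundary of a finite sum of edge terms. Sum this equation over the vertices on the side of $e$ containing $X$, and map to $H$. All edge terms cancel except that of $e$, so $a\in M_e$.

The coordinate $p_1$ is constant on the space carrying $C'$, so it kills every $M_e$. It is the identity on the space carrying $C$, so it maps $M_C$ isomorphically to $M$. Hence $a=0$, and $M=0$.

\emph{Step 3: coinvariants of $N$.} Identify $\Pi(\mu)$ with $A$. For $i=1,2$ let $K_i$ be the normal closure of $x_i$ in $A$, a free group, and let $P_i$ be the corresponding cover of $P$.

The universal cover of the mapping cone of $\iota_i$ is obtained from $P_i$ by coning off copies of $S$. By capping and Step 2 it is $k$-connected. Also $H_k(S)=0$, because $\pi_1S=\Z$ and $\pi_jS=0$ for $2\le j\le k$. It follows that $H_k(P_i)=0$.

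Since $K_i$ is free, the spectral sequence of the universal cover identifies $H_k(P_i)$ with the coinvariants $N_{K_i}$. Therefore $N=\mathfrak a_iN$, where $\mathfrak a_i$ is the augmentation ideal of $K_i$.

\emph{Step 4: $N=0$.} Now that $M=0$, the sequence~\eqref{eq:MV} gives $H=\bigoplus_{v\in T'}N_v$. The sequence for $T$ shows that $N$ is an $A$-submodule of $H$.

Let $v$ be a vertex of $T'$. By Lemma~\ref{lem:factors}, its stabiliser in $A$ is trivial or conjugate to $\langle x_1\rangle$ or $\langle x_2\rangle$. So it meets some $K_i$ trivially. The sum of the groups $N_{gv}$ over $g\in K_i$ is then a $K_i$-module summand of $H$ isomorphic to $\Z[K_i]\otimes N_v$.

By Step 3, the projection of $N$ to this summand lies in $\mathfrak a_i^n(\Z[K_i]\otimes N_v)$ for every $n$. It is zero by Lemma~\ref{lem:magnus}. As $v$ was arbitrary, $N=0$.

Finally, the Mayer--Vietoris sequence for~\eqref{eq:excision} gives $\pi_k\Ext(w)=0$ for every bracketed word $w$, by induction on its length. Every operation is joined by a path to such a word.
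\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By~\eqref{eq:ses} and Proposition~\ref{prop:higher}, $\pi_k\cO(I)=0$ for $2\le k\le m$. So the map from $\cO$ to the nerve of $\pi_{\le1}\cO$ is an $m$-equivalence. The same holds for $E_2$. Proposition~\ref{prop:onetype} completes the zigzag.
\end{proof}

\section{Proof of the simply connected case}\label{sec:simply}

In this section $S$ is simply connected. The sequences~\eqref{eq:ses} remain exact.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
All the spaces involved are connected, by Lemma~\ref{lem:components}. Capping gives $\pi_1\Ext(\sigma)\cong\pi_1\Ext(\sigma\setminus i)$, so these groups are trivial by induction. By~\eqref{eq:ses} every $\cO(I)$ is simply connected. The map to the terminal operad is therefore a $1$-equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicat}(i)]
Put $L=\pi_2S$. Capping and the Hurewicz theorem give exact sequences
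\[
L\xrightarrow{\ \iota_i\ }\pi_2\Ext(\sigma)\longrightarrow\pi_2\Ext(\sigma\setminus i)\longrightarrow0,
\]
in which $\iota_i$ is split by $p_i$. By induction, $(p_i):\Ext(\sigma)\to S^I$ is a $2$-equivalence. This is the map induced on extension spaces by $\cO\to\cK_S$. A second induction, using~\eqref{eq:ses}, shows that $\cO\to\cK_S$ is a $2$-equivalence.

Conversely, for $\cK_S$ the homotopy pushout in~\eqref{eq:excision} is that of $S^I\leftarrow S\rightarrow S^J$. It is simply connected. Its second homology is the quotient of $L^I\oplus L^J$ which identifies the $i$th summand of $L^I$ with the diagonal of $L^J$. This quotient maps isomorphically to $L^{(I\setminus i)\sqcup J}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicat}(ii)]
Capping now holds on the whole homotopy type, so Lemma~\ref{lem:threeterm} applies over every field. If the finitely generated group $L=H_2(S;\Z)$ had $p$-torsion, both $H_2(S;\F_p)$ and $H_3(S;\F_p)$ would be nonzero. Hence $L=0$ or $L=\Z$. In the first case $\cO$ is $2$-equivalent to $E_\infty$, by part (i).

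Suppose that $L=\Z$. By Lemma~\ref{lem:threeterm}, the involution acts on $L$ by $-1$, and $\widetilde H^*(S;\F_2)$ is spanned by one class $x$ of degree two. It suffices to find an equivariant map $f:S^2\to S$ of degree one, where $S^2$ has the antipodal involution. Part (i) then gives $2$-equivalences
\[
E_3\to\cK_{S^2}\to\cK_S\leftarrow\cO.
\]
An equivariant map $f$ exists because $S$ is simply connected. Altering it by $a\in L$ on one hemisphere, and symmetrically on the other, changes its degree by $a-\bar a=2a$. So the degree can be made one or zero.

Let $W=S_{h\Sigma_2}$ be the homotopy orbit space, and let $\omega\in H^1(W;\F_2)$ classify its double cover. A map of degree zero would extend equivariantly to $S^3$. This would give a map $\mathbb{RP}^3\to W$ pulling $\omega^3$ back to a nonzero class. We finish by showing that $\omega^3=0$. All cohomology below has coefficients in $\F_2$.

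Let $\Sigma_2$ act on $Y=\cO(\{1,2,\bullet\})$ by exchanging $1$ and $2$. Then $Y_{h\Sigma_2}\to W$ has homotopy fibre $P$, and it has the section induced by $t_\infty(-,\mu)$. The reduced cohomology of $P$ has the basis $p_1^*x,p_2^*x$, whose elements are exchanged by the monodromy. The relative Serre spectral sequence has one nonzero row, and gives
\[
H^5(Y_{h\Sigma_2},W)\cong H^3(W;\F_2[\Sigma_2])\cong H^3(S)=0.
\]

Steenrod's external square of $x$ is a class in $H^4((S\times S)_{h\Sigma_2})$, where $\Sigma_2$ exchanges the factors. Its restriction to the diagonal is $\omega^2\otimes x+\omega\otimes Sq^1x+1\otimes Sq^2x$~\cite[Section 4.L]{Hatcher}, and here the last two terms vanish. Let $\xi\in H^4(Y_{h\Sigma_2})$ be its pullback along the equivariant map $(r_{1\bullet},r_{2\bullet})$. The table in Lemma~\ref{lem:threeterm} shows that
\[
t_\infty^*\xi=\omega^2\otimes x\in H^4(W\times S).
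\]
In particular $\xi$ vanishes on the section, so it lifts to $H^4(Y_{h\Sigma_2},W)$. Then $\omega\xi$ lifts to the zero group computed above. Hence $\omega^3\otimes x=0$, and $\omega^3=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arnold} V.~I. Arnold. The cohomology ring of the colored braid group. \emph{Math. Notes} 5 (1969).
\bibitem{Artin} E.~Artin. Theory of braids. \emph{Ann. of Math.} 48 (1947).
\bibitem{Fox} R.~H. Fox. Free differential calculus I. \emph{Ann. of Math.} 57 (1953).
\bibitem{Fresse} B.~Fresse. \emph{Homotopy of Operads and Grothendieck--Teichm\"uller Groups, Part 1}. American Mathematical Society, 2017.
\bibitem{FW} B.~Fresse and T.~Willwacher. The intrinsic formality of $E_n$-operads. \emph{J. Eur. Math. Soc.} 22 (2020).
\bibitem{Gurski} N.~Gurski. Loop spaces, and coherence for monoidal and braided monoidal bicategories. \emph{Adv. Math.} 226 (2011).
\bibitem{Hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
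\bibitem{Lurie} J.~Lurie. \emph{Higher Algebra}. 2017.
\bibitem{MannRobalo} E.~Mann and M.~Robalo. Brane actions, categorifications of Gromov--Witten theory and quantum K-theory. \emph{Geom. Topol.} 22 (2018).
\bibitem{OZ} R.~P. Osborne and H.~Zieschang. Primitives in the free group on two generators. \emph{Invent. Math.} 63 (1981).
\bibitem{Passi} I.~B.~S. Passi. \emph{Group Rings and Their Augmentation Ideals}. Lecture Notes in Mathematics 715, Springer, 1979.
\bibitem{RipsSela} E.~Rips and Z.~Sela. Cyclic splittings of finitely presented groups and the canonical JSJ decomposition. \emph{Ann. of Math.} 146 (1997).
\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.
\bibitem{Stenzel} R.~Stenzel. The higher algebra and geometry of monoidal bicategories. arXiv:2602.14424.
\bibitem{Toen} B.~To\"en. Operations on derived moduli spaces of branes. arXiv:1307.0405.
\bibitem{Verdon} D.~Verdon. Coherence for braided and symmetric pseudomonoids. arXiv:1705.09354.
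\end{thebibliography}

\end{document}
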